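\documentclass[preprint,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Hidden Symmetry in the Dynamics of the $7\times 7$ DAS-reconstructed
Silicon (111) Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We studied analytically how the stacking fault enters the dynamics of the
semi-infinite reconstructed Si (111) surface. We first show that the faulted
and unfaulted halves have identical site densities of vibrational states
(SDOS), at every frequency, whenever the reconstructed layers keep their
twofold axis and act on a periodic substrate through one coordinate per
$1\times1$ cell. The force constants within each part are otherwise arbitrary.
For general force constants we then obtain a pole-free decomposition of the
difference between the halves and a sharp bound on its size. Conversely, the
elastic anisotropy of silicon destroys the symmetry as soon as the connecting
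bonds resist shear. For the rest atoms, the lowest spectral moment that senses
the fault is found in closed form in a nearest-neighbor model. The symmetry
and the bound extend to arbitrary stacking sequences.
\end{abstract}

\pacs{68.35.Ja, 63.20.-e, 61.72.Nn}
\maketitle

The unit cell of the Dimer-Adatom-Stacking-Fault (DAS) reconstruction of
Si (111) consists of two triangular halves which no symmetry of the crystal
exchanges \cite{Ta85}. Its vibrations have been measured by electron energy
loss \cite{Da87}, helium scattering \cite{La98}, and Raman spectroscopy
\cite{Li14}. They have been calculated by tight-binding \cite{Ki95} and
first-principles \cite{St95} molecular dynamics, and more recently from a
density-functional dynamical matrix with 298 moving atoms \cite{Zh22}. Liu,
Jayanthi, and Wu \cite{Li03} computed the site density of vibrational states
(SDOS) of the semi-infinite system. They found corresponding sites in the two
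halves to have similar spectra, with a few exceptions. The chief one is a
$z$-polarized mode near 16 meV on the faulted rest atom. They traced it to an
eight-atom cage closed by the layer-4 atom below the rest atom, and argued that
the unfaulted half cannot support the mode because it lacks the cage. Each of
these calculations refers to one choice of interatomic forces. They leave open
why the halves are alike, which forces can tell them apart, and how different
they can be.

Exact results on stacking are available for simpler systems. Weaire and Alben
\cite{We72} showed that the spectrum of an ideally tetrahedral network with
identical nearest-neighbor central forces depends only on its connectivity.
Following Thorpe \cite{Th72}, He, Wilson, and Ganesh \cite{He24} related the
$s$-electron bands of different close packings by a gauge transformation, and
noted that the phonons of those packings show no such degeneracy. Huang, Gong,
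and Wei \cite{Hu26} extended the transformation to several orbitals and deduced
equal charges on inequivalent sites. Their theorem requires identical layers,
coupling between adjacent layers only, and interlayer matrices that change by
one common phase when the stacking is reversed. A reconstructed surface with
bond-bending and long-range forces meets none of these conditions.

We show here that reciprocity gives the DAS surface a hidden symmetry which
needs none of them. We use it to bound the difference between the halves for
any harmonic force constants, and we identify the forces that break it. The
symmetry is latent in the sense of R\"ontgen {\it et al.}\ \cite{Ro21}, and the
step from symmetric moments to a commuting operator is known from their work.
To our knowledge, its origin in reciprocity at a stacking fault, and the
consequences drawn below, have not been reported.

We call the adatoms and layers 1 and 2 the cap (102 atoms per cell), and layer
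3 with everything below it the substrate. The 48 bonds per cell between layers
2 and 3 will be called pillars, and their lower atoms feet. The sites ${\bf R}$
of layer 3 form a triangular lattice, with the origin at a corner hole. The
axes are $x\parallel[\bar1\bar12]$, $y\parallel[1\bar10]$, and
$z\parallel[111]$. A rotation by $180^\circ$ about the corner hole carries each
atom $i$ of the ideal cap to a partner $i'$ and exchanges the two halves. It
does not carry the substrate into itself. It acts on the cap displacements $u$
by $(Cu)_{i'}=Su_i$, with $S={\rm diag}(-1,-1,1)$, and on a scalar field over
layer 3 by $(Ps)({\bf R})=s(-{\bf R})$. For a mass-normalized force constant
matrix $\phi$, the SDOS is
\begin{equation}
\rho_{i\alpha}(\omega)=-\frac{2\omega}{\pi}\,{\rm Im}\,G_{i\alpha,i\alpha},
\qquad G=(\zeta-\phi)^{-1},\qquad \zeta=\omega^2+i\Gamma .
\end{equation}
A frequency resolution $\gamma\ll\omega$ (half width) corresponds to
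$\Gamma=2\omega\gamma$. Force constant matrices are real, symmetric, and
bounded, $\|\cdot\|$ is the Euclidean or operator norm, and $\hbar=1$.

Let $v$ denote the substrate displacements. We call $\phi^0$ a reference matrix
if its potential energy has the form
\begin{equation}
2E^0=v^THv+W(u,s),\qquad s=J^Tv,\qquad W(Cu,Ps)=W(u,s).
\label{ref}
\end{equation}
Here $H$ is any force constant matrix with the $1\times1$ lateral periodicity.
The real bounded map $J^T$ commutes with the $1\times1$ translations and
extracts one coordinate $s({\bf R})$ per cell. The quadratic form $W$ is
restricted only by the stated invariance. In the main example, $s({\bf R})$ is
the $z$-displacement of a layer-3 atom. Then $W$ contains all the forces inside
the cap and the stretching of vertical pillars, whose stiffness may vary from
one pair of partners to another. Neither $H$ nor $W$ is limited in range, and
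$H$ need not have any point symmetry.

Our first result is that {\it every reference matrix commutes with an
orthogonal involution $U$ which acts on the cap as the rotation $C$}.
Consequently
\begin{equation}
\rho^0_{i\alpha}(\omega)=\rho^0_{i'\alpha}(\omega)
\label{equal}
\end{equation}
for every cap atom, every direction $\alpha=x,y,z$, and all $\omega$ and
$\Gamma$. To prove this, consider $M_n=J^TH^nJ$. By periodicity its elements
are $m_n({\bf R}-{\bf R}')$. Since $M_n$ is symmetric and $m_n$ is a scalar,
$m_n({\bf R})=m_n(-{\bf R})$, that is, $PM_nP=M_n$. For any finite set of real
fields $a_n$ we therefore have
\begin{equation}
\Big\|\sum_nH^nJPa_n\Big\|^2=\sum_{m,n}a_m^TPM_{m+n}Pa_n
=\Big\|\sum_nH^nJa_n\Big\|^2 .
\end{equation}
The rule $U_s\sum_nH^nJa_n=\sum_nH^nJPa_n$ is thus unambiguous. It defines an
orthogonal involution on the closed span ${\cal L}$ of these vectors. We set
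$U_s=1$ on ${\cal L}^\perp$. Both subspaces are invariant under $H$, so
\begin{equation}
U_sH=HU_s,\qquad U_sJ=JP .
\label{us}
\end{equation}
The substitution $v\to U_sv$ leaves $v^THv$ unchanged and turns $s$ into $Ps$.
Hence $U=C\oplus U_s$ preserves $E^0$ and commutes with $\phi^0$. It sends the
unit displacement $e$ of atom $i$ along $\alpha$ to plus or minus that of $i'$,
which gives Eq.~(\ref{equal}).

The mechanism resembles Friedel's law: a scalar response cannot distinguish a
substrate from its twin. The size of the cell was not used, so the result
holds for all $(2n+1)\times(2n+1)$ DAS structures. The invariance of the energy
does not even require $W$ to be quadratic. In any finite periodic slab, $U$ is
a linear change of coordinates preserving both kinetic and potential energy.
Partner atoms then have the same classical or quantum thermal autocorrelation
functions, however anharmonic the cap and the stretching of the pillars may be.

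Equation (\ref{equal}) also shows that the cage of Ref.~\cite{Li03} does not by
itself produce a mode peculiar to the faulted half. The cage and its nine bonds
are present in the main example, yet the two rest atoms have the same spectrum.
To find what does produce a difference, we write an arbitrary force constant
matrix, tight-binding or first-principles, as $\phi=\phi^0+V$. A natural choice
takes $H$ from the ideal substrate, and takes for $W$ the rotation average of
the remaining terms that involve only $u$ and $s$. Then $V$ has three parts.
These are the coupling of the cap to substrate coordinates other than $s$, the
rest of the $7\times7$ modulation of the substrate, and the asymmetry of the
force constants of the cap and pillars. In Dyson's equation $G=G^0+G^0VG$ the
first term cancels between partners, leaving
\begin{equation}
\rho_{i\alpha}-\rho_{i'\alpha}=-\frac{2\omega}{\pi}
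\sum_{j\beta,l\delta}V_{j\beta,l\delta}\,{\rm Im}
\big[G^0_{i\alpha,j\beta}G_{l\delta,i\alpha}
-G^0_{i'\alpha,j\beta}G_{l\delta,i'\alpha}\big].
\label{dec}
\end{equation}
This assigns the difference exactly to the symmetry-breaking force constants.
The decomposition in Ref.~\cite{Li03} has a denominator
$\omega^2-\phi_{i\alpha,i\alpha}$, whose poles must cancel between terms.
Equation (\ref{dec}) has no such denominator.

Our second result limits the size of the difference. {\it For any $\phi$, any
reference matrix $\phi^0$, and $\epsilon=\|\phi-\phi^0\|$,}
\begin{equation}
\frac{|\rho_{i\alpha}-\rho_{i'\alpha}|}{\rho_{i\alpha}+\rho_{i'\alpha}}
\le\frac{\epsilon}{\sqrt{\epsilon^2+\Gamma^2}}
\label{bound}
\end{equation}
{\it for every cap atom and all $\omega,\Gamma>0$.} No smallness of $V$ is
assumed. For the proof, put $\phi'=U\phi U=\phi^0+UVU$, so that
$\|\phi-\phi'\|\le2\epsilon$. The SDOS $\rho'$ of $\phi'$ at $i$ is the SDOS of
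$\phi$ at $i'$. With $G'=(\zeta-\phi')^{-1}$ we have
\begin{equation}
e^T(G-G')e=e^TG(\phi-\phi')G'e,\qquad
-{\rm Im}\,e^TGe=\Gamma\|Ge\|^2=\Gamma\|G^\dagger e\|^2,
\label{res}
\end{equation}
and the second identity also holds for $G'$. The Schwarz inequality gives
$|\rho-\rho'|\le(2\epsilon/\Gamma)\sqrt{\rho\rho'}$. Squaring and inserting
$4\rho\rho'=(\rho+\rho')^2-(\rho-\rho')^2$ yields Eq.~(\ref{bound}). No better
bound in terms of $\epsilon$ and $\Gamma$ exists. Two uncoupled partner
coordinates with squared frequencies $\lambda\pm\epsilon$ give equality at
$(\omega^2-\lambda)^2=\epsilon^2+\Gamma^2$.

The same argument shows that every mode has a partner. If a normalized pattern
$\psi$ satisfies $\|(\phi-\omega^2)\psi\|\le\Delta$, then $U\psi$ has the
rotated pattern on the cap and satisfies
\begin{equation}
\|(\phi-\omega^2)U\psi\|=\|(\phi'-\omega^2)\psi\|\le\Delta+2\epsilon .
\label{partner}
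\end{equation}
There is also a local form of the bound. Put
$\epsilon_i=\|VG^0e\|/\|G^0e\|$, in which each part of $V$ counts only
according to the amplitude that reaches it from atom $i$. Equation (\ref{res})
with $\phi^0$ in place of $\phi'$ gives
$|\rho-\rho^0|\le(\epsilon_i/\Gamma)\sqrt{\rho\rho^0}$. Since
$|\ln(a/b)|\le|a-b|/\sqrt{ab}$ for positive $a$ and $b$, Eq.~(\ref{equal})
implies
\begin{equation}
\big|\ln(\rho_{i\alpha}/\rho_{i'\alpha})\big|
\le(\epsilon_i+\epsilon_{i'})/\Gamma .
\label{local}
\end{equation}

We next evaluate $\epsilon$ for three mechanisms. A multiple of the identity
can be moved into $\phi^0$, so $\epsilon$ may be taken as half the width of the
spectrum of $V$. Different contributions at most add. Suppose first that the
pillars are vertical, with stiffness tensor ${\rm diag}(\tau,\tau,K)$. The
shear springs occupy disjoint pairs of atoms and have eigenvalues $0$ and
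$2\tau$, so $\epsilon=\tau$. In a bulk crystal whose bilayers are joined only
by such pillars, the transverse acoustic mode at $L$ slides successive bilayers
rigidly in opposite directions. Its squared frequency is $2\tau$, whatever the
forces inside a bilayer. The measured frequency of 14.2 meV \cite{Ni72} thus
gives
\begin{equation}
\epsilon_{\rm shear}=\tfrac12\,\omega^2_{\rm TA}(L)\approx101\ {\rm meV}^2 .
\label{shear}
\end{equation}
At a resolution of 2 meV, Eq.~(\ref{bound}) allows this mechanism to make
partner spectra differ by a factor of up to 12 at 16 meV. The limit is 2.2 at
63 meV and 1.9 at 75 meV, where Ref.~\cite{Li03} places the in-plane rest-atom
mode and the split-off mode. This is consistent with the largest difference
having been found at low frequency.

Second, a direct spring $\kappa$ between each faulted rest atom and the layer-4
atom below it contributes $|\kappa|$, by the same argument. Third, pillars may
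be tilted, as they are under the dimers. Take a pillar of stiffness $K$ along a
unit vector ${\bf n}$ at an angle $\theta$ to $z$, and keep
$K({\bf n}\cdot{\bf u}-s\cos\theta)^2$ in $W$. The remainder is
$K(fh^T+hf^T+hh^T)$, where $f$ is the coefficient vector of the retained form
and $h$ that of the lateral motion of the foot. Here $f\perp h$,
$\|f\|^2=1+\cos^2\theta$, and $\|h\|=\sin\theta$. The half width is
$K\sin\theta\,(2-\frac34\sin^2\theta)^{1/2}$. For $K\approx1340$ meV$^2$ (see
below) and $\theta=10^\circ$ this is about 330 meV$^2$. Equation (\ref{shear})
therefore describes one mechanism and is not the total $\epsilon$ of the
relaxed surface, for which Eqs.~(\ref{dec}) and (\ref{local}) are the finer
tools.

There are no dimers in an unreconstructed stack, and there Eq.~(\ref{shear})
applies directly. Consider any number of periodic bilayers, with arbitrary
internal force constants, joined by vertical pillars. Every stacking sequence
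is reached from every other by operations that rotate one side of a plane of
pillars by $180^\circ$ about a pillar. Let $\tau=0$, let $H$ and $J$ refer to
the rotated side, and let $O$ be the rotation. After the operation these
matrices are $OHO^T$ and $OJP$. By Eq.~(\ref{us}), the orthogonal map $OU_s$
carries $H$ and $J$ into exactly these. The two stacks are therefore equivalent
under a map that leaves the other side untouched. By always rotating the side
away from a chosen atom, we find that its SDOS is independent of the entire
stacking sequence. For $\tau\ne0$, the shear springs of all planes still occupy
disjoint pairs. Hence Eq.~(\ref{bound}) holds between any two such polytypes
with $\epsilon=\tau$, regardless of the number of faults.

Our third result is a converse, showing that the restriction to one coordinate
in Eq.~(\ref{ref}) cannot be dropped. Let the cap be joined to the substrate
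only by the pillars, tilted or not, and let cap and pillars be invariant under
the rotation. Let $H$ describe a stable periodic substrate with finite-range
forces, whose long-wave limit is a free elastic half space with cubic constants
$C_{11}$, $C_{12}$, $C_{44}$. {\it If the pillar tensors are invertible and
$C_{11}-C_{12}\ne2C_{44}$, the cap block of $G$ cannot commute with $C$ for all
nonreal $\zeta$, whatever the force constants of the cap.} For vertical pillars
with $K\ne0$ on a silicon substrate, the cap thus has the hidden symmetry if
and only if $\tau=0$.

For the proof, let $A$ be the cap block of $\phi$, $B$ the block from the cap
to the feet, and $N$ the on-site contribution of the pillars at the feet. Let
$g$ be the block of $(H-\zeta)^{-1}$ on the feet. Diagonal blocks of resolvents
are invertible for nonreal $\zeta$, and eliminating the substrate gives
\begin{equation}
(G_{\rm cap})^{-1}=\zeta-A+B^T(g^{-1}+N)^{-1}B .
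\end{equation}
The matrices $A$, $B$, and $N$ respect the rotation. The map $B$ is onto,
because each foot has its own layer-2 atom and an invertible tensor. If
$G_{\rm cap}$ commutes with $C$, it follows that $(g^{-1}+N)^{-1}$, and hence
$g$, is invariant under the rotation. Every lattice vector joins some pair of
feet, so the $3\times3$ response of layer 3 obeys $g(-{\bf R})=Sg({\bf R})S$
for all ${\bf R}$. We Fourier transform and let $\zeta\to0$ at a small wave
vector ${\bf q}\ne0$. The static stiffness $Z({\bf q})=g({\bf q})^{-1}$
satisfies $Z(-{\bf q})=Z({\bf q})^*$. The symmetry would therefore require
$Z^*=SZS$, and in particular ${\rm Re}\,Z_{xz}=0$.

To leading order in $q$, $Z$ is proportional to the stiffness of the elastic
half space. Its real part follows from a standard argument of anisotropic
elasticity \cite{Ti96}. The two halves of an infinite crystal are related by
inversion and have stiffnesses $Z$ and $Z^*$. For ${\bf q}=q\hat{\bf x}$, the
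response of that crystal to a sheet of force is
\begin{equation}
(2\,{\rm Re}\,Z)^{-1}=\int\frac{dq_z}{2\pi}\,
Q(q\hat{\bf x}+q_z\hat{\bf z})^{-1}
=\frac{1}{2\pi q}\int_0^\pi Q({\bf n}_\chi)^{-1}d\chi .
\label{el}
\end{equation}
Here $Q$ is the Christoffel matrix, and ${\bf n}_\chi$ is a unit vector in the
$(1\bar10)$ plane whose angle may be measured from any direction. We measure it
from ${\bf e}_1\parallel[001]$ toward ${\bf e}_2\parallel[110]$. The $y$
component decouples, and
\begin{equation}
Q=\begin{pmatrix}
c_1\cos^2\chi+C_{44}\sin^2\chi&(C_{12}+C_{44})\sin\chi\cos\chi\\
(C_{12}+C_{44})\sin\chi\cos\chi&C_{44}\cos^2\chi+c_2\sin^2\chi
\end{pmatrix},
\end{equation}
with $c_1=C_{11}$ and $c_2=(C_{11}+C_{12})/2+C_{44}$. The off-diagonal part of
the angular integral vanishes by parity. With $p=\tan\chi$, its diagonal
elements are $C_{44}I_0+c_2I_2$ and $c_1I_0+C_{44}I_2$, where
$I_n=\int p^n\,dp/D(p)$ and
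\begin{equation}
D(p)=(c_1+C_{44}p^2)(C_{44}+c_2p^2)-(C_{12}+C_{44})^2p^2 .
\end{equation}
Put $r=\sqrt{c_1/c_2}$. Since $D(r/p)=r^2D(p)/p^4$, the substitution $p\to r/p$
gives $I_2=rI_0$. The second diagonal element is thus $r$ times the first, and
the principal values of ${\rm Re}\,Z$ are in the ratio $r:1$. Using
$\hat{\bf z}=({\bf e}_1+\sqrt2\,{\bf e}_2)/\sqrt3$ and
$\hat{\bf x}=(\sqrt2\,{\bf e}_1-{\bf e}_2)/\sqrt3$, we obtain
\begin{equation}
\lim_{q\to0}\frac{{\rm Re}\,Z_{xz}}{Z_{zz}}=\frac{\sqrt2\,(r-1)}{r+2}.
\end{equation}
This vanishes only for $C_{11}-C_{12}=2C_{44}$, which completes the proof. For
silicon, with $C_{11}=165.8$, $C_{12}=63.9$, and $C_{44}=79.6$ GPa
\cite{Mc64}, the ratio is $-0.037$.

Finally, we show that shear alone distinguishes the $z$-polarized SDOSs of the
two rest atoms, already at first order in $\tau$. Let forces act only between
bonded neighbors. Give the substrate bonds and the three bonds of each rest
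atom ideal tetrahedral directions ${\bf n}$ and the tensor
$\Phi({\bf n})=t\,{\bf 1}+k\,{\bf n}{\bf n}^T$. Give the three pillars next to
each rest atom the tensor ${\rm diag}(\tau,\tau,K)$. All other bonds of the cap
and all other pillars may have any directions and stiffnesses that are
invariant under the rotation. Then the moments $\mu_n=(\phi^n)_{iz,iz}$ of the
faulted (F) and unfaulted (U) rest atoms agree for $n\le5$, and
\begin{equation}
\mu_6^{\rm F}-\mu_6^{\rm U}=\frac{16}{729}\,\tau k^2
\big[K(k+9t)(k-6t)-6\tau k^2\big].
\label{mom}
\end{equation}

To derive this, write $\mu_n$ as a sum over closed walks of $n$ steps, on-site
steps included. For $n\le6$, a walk that avoids layer 4 visits only the cap and
the three nearest feet. The on-site blocks of these feet are axially symmetric,
so such walks cancel between partners. Layer 4 is three steps away. It first
contributes at $n=6$, through the squared norm of the layer-4 part of
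$\phi^3e$. Let the bonds of the rest atom point along
$(\sqrt8\,{\bf d}_j-\hat{\bf z})/3$, where ${\bf d}_1,{\bf d}_2,{\bf d}_3$ are
lateral unit vectors at $120^\circ$. After two steps, foot $j$ carries
\begin{equation}
{\bf w}_j=-\frac{\sqrt8}{9}\,\tau k\,{\bf d}_j
+K\Big(t+\frac k9\Big)\hat{\bf z}.
\end{equation}
The bonds from a foot to layer 4 point along
${\bf m}_l=(\sigma\sqrt8\,{\bf d}_l-\hat{\bf z})/3$, with $\sigma=-1$ in the
faulted half and $\sigma=+1$ in the unfaulted half. Thus
\begin{equation}
{\bf m}_l\cdot{\bf w}_j=-\sigma\xi\,{\bf d}_j\cdot{\bf d}_l-\eta,\qquad
\xi=\frac{8\tau k}{27},\qquad\eta=\frac{K(k+9t)}{27}.
\end{equation}
The path $(j,l)$ delivers $-\Phi({\bf m}_l){\bf w}_j$ to a lateral position
proportional to ${\bf d}_j+\sigma{\bf d}_l$. The sum of the squares of these
nine vectors is independent of $\sigma$, because $\sum_l\Phi({\bf m}_l)^2$ is
axially symmetric. Only the interference of paths with a common end remains.
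In the faulted half, $(j,j)$ meets $(l,l)$ directly below the rest atom. In the
unfaulted half, $(j,l)$ meets $(l,j)$. Each half has six ordered pairs with
$j\ne l$. Since ${\bf m}_j\cdot{\bf m}_l=-1/3$, each pair contributes
\begin{equation}
t^2\,{\bf w}_j\cdot{\bf w}_l+2tkXY-\tfrac13k^2X^2 .
\end{equation}
Here $X$ is the projection of a path's own ${\bf w}$ on its last bond, and $Y$
is the projection of the other path's ${\bf w}$ on that bond. We have
$(X,Y)=(\xi-\eta,\,-\xi/2-\eta)$ in the faulted half and
$(\xi/2-\eta,\,-\xi-\eta)$ in the unfaulted half. The total difference is
$6k\xi[\eta(k/3-2t)-k\xi/4]$, which is Eq.~(\ref{mom}).

Equation (\ref{mom}) vanishes at $\tau=0$ for all $t$, $k$, and $K$, an
independent check of Eq.~(\ref{equal}). For identical bonds, $\tau=t$ and
$K=k+t$. The zone-center optical frequency $(8t+8k/3)^{1/2}=64.2$ meV and
Eq.~(\ref{shear}) then give $k\approx1240$ meV$^2$ and $K\approx1340$ meV$^2$.
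The bracket in Eq.~(\ref{mom}) is about $0.47k^3$, so the two spectra differ.
A direct force between the rest atom and the atom below it is therefore not
needed for the fault to be felt.

In summary, the similarity of the two halves observed in Ref.~\cite{Li03}
becomes an identity for the whole class of force fields in Eq.~(\ref{ref}).
Outside that class the difference is given by Eq.~(\ref{dec}) and sharply
bounded by Eq.~(\ref{bound}). We have not recalculated the mode frequencies or
evaluated $V$ for a relaxed first-principles structure, so we have not
determined which part of $V$ dominates the 16 meV feature. Equation
(\ref{dec}) decides that question for any given set of force constants, and
Eq.~(\ref{bound}) turns a measured difference between the SDOSs of partner
atoms into a lower bound on the symmetry-breaking forces.

\end{document}
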